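\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Sharp Harnack inequalities]{Sharp Harnack inequalities for the anisotropic Trudinger's equation with measurable coefficients}
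\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-negative weak solutions to parabolic equations with measurable coefficients modelled on
$$u_t-\sum_{i=1}^N D_i\Big(u^{2-p_i}|D_iu|^{p_i-2}D_iu\Big)=0,$$
with arbitrary $p_i>1$. We prove a Harnack inequality of Li--Yau type in which the exponential factor and the rate of decay in time are exactly those of the fundamental solution of the model equation. It carries a polynomial correction, and examples show that one is needed whenever the two ellipticity bounds differ. We also find the exact order of the logarithm of the Harnack constant in terms of the ellipticity bounds and of the shape of the cylinder.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main results}

\subsection{Introduction}
Positive solutions of the heat equation in $\R^N\times(0,T)$ satisfy the inequality of Li and Yau \cite{LY},
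\[
u(x,t)\le\Big(\frac st\Big)^{N/2}\exp\Big(\frac{|x-y|^2}{4(s-t)}\Big)\,u(y,s),\qquad 0<t<s<T,
\]
in which every constant is sharp. The methods of Moser \cite{Mo1} and Trudinger \cite{Tru} allow for measurable coefficients and nonlinear diffusion, but they leave the constants unspecified. We ask how much of the sharp inequality survives for rough equations modelled on the anisotropic Trudinger's equation
\begin{equation}\label{prototype}
u_t-\sum_{i=1}^N D_i\Big(u^{2-p_i}|D_iu|^{p_i-2}D_iu\Big)=0,\qquad u\ge0 .
\end{equation}

Let $\Omega\subseteq\R^N$ be open, let $1<p_1\le\dots\le p_N<\infty$, and define $p$ by $N/p=\sum_i1/p_i$. The equations under study are
\begin{equation}\label{eq}
u_t-\sum_{i=1}^N D_iA_i(x,t,u,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where the Carath\'eodory functions $A_i$ satisfy, with constants $0<K_1\le K_2$,
\begin{equation}\label{structure}
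A_i(x,t,u,\xi)\,\xi_i\ge K_1u^{2-p_i}|\xi_i|^{p_i},\qquad |A_i(x,t,u,\xi)|\le K_2u^{2-p_i}|\xi_i|^{p_i-1}.
\end{equation}
Ciani, Henriques, Savchenko and Skrypnik \cite[Theorem 1.1]{CHSS} proved a Harnack inequality for this class, for all exponents. It states that there are $C,\bar C>0$, depending on $N,p_i,K_1,K_2$, such that
\begin{equation}\label{old}
C^{-1}\sup u(\cdot,t_0-\bar C\rho^p)\le u(x_0,t_0)\le C\inf u(\cdot,t_0+\bar C\rho^p).
\end{equation}
Here the supremum and the infimum are taken over $\prod_i\{|x_i-x_{0,i}|<\rho^{p/p_i}\}$, and a larger cylinder is assumed to lie in $\Omega_T$.

The benchmark for a sharp form of \eqref{old} is explicit. Put
\begin{equation}\label{action}
\A_i(z,\tau)=(p_i-1)\bigg(\frac{|z_i|^{p_i}}{p_i^{p_i}K_1\tau}\bigg)^{\frac1{p_i-1}},\qquad
\A=\sum_{i=1}^N\A_i,\qquad \B(z,\tau)=\tau^{-N/p}e^{-\A(z,\tau)} .
\end{equation}
Up to a constant factor, $\B$ is the fundamental solution of the slowest equation in the class, the one with $A_i=K_1u^{2-p_i}|D_iu|^{p_i-2}D_iu$.

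\subsection{Main Results}
We do not assume that solutions are continuous. Pointwise statements involve the upper and lower essential limits $u^*$ and $u_*$ of $u$, and therefore hold for $u$ itself almost everywhere.

\begin{theorem}\label{th1}
There are constants $C$ and $\kappa$, depending only on $N$, $p_1,\dots,p_N$ and $K_2/K_1$, with the following property. Let $u$ be a non-negative, local weak solution to \eqref{eq}--\eqref{structure} in $\Omega_T$. Let $0<t<s<T$, and let $x,y$ be such that
\begin{equation}\label{box}
\prod_{i=1}^N[x_i-8R_i,\,x_i+8R_i]\subset\Omega,\qquad R_i=|x_i-y_i|+(K_1s)^{1/p_i}.
\end{equation}
Then, with $\A$ and $\A_i$ evaluated at $(y-x,s-t)$,
\begin{equation}\label{main}
u^*(x,t)\le C\,\Big(\frac st+\A\Big)^{N/p}\bigg(\frac{1+\A}{1+\min_i\A_i}\bigg)^{\kappa}\,e^{\A}\,u_*(y,s).
\end{equation}
\end{theorem}

When $\Omega=\R^N$, condition \eqref{box} is void. The upper bound $K_2$ affects neither the exponential nor the power of $s/t$. If $N=1$, or if the $\A_i$ are comparable with one another, \eqref{main} becomes
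\begin{equation}\label{clean}
u^*(x,t)\le C\,\Big(\frac st+\A\Big)^{N/p}e^{\A}\,u_*(y,s).
\end{equation}
The next theorem shows that \eqref{clean} cannot be improved. It also shows that \eqref{clean}, the natural candidate for the optimal inequality, is false for general pairs of points.

\begin{theorem}\label{th2}
Let $\Omega=\R^N$, and let $\A=\A(y-x,s-t)$.
\begin{enumerate}
\item[(i)] If $y=(s/t)x$, then $\B(x,t)=(s/t)^{N/p}e^{\A}\B(y,s)$. Hence in \eqref{main} neither the power of $s/t$ nor any of the constants in the exponential can be lowered.
\item[(ii)] Let $K_2>K_1$ and $\nu<N/p$. There are an equation \eqref{eq}--\eqref{structure}, a positive solution in $\R^N\times\R$, a point $(x,t)$ and points $y=y(s)$ such that every $\A_i$ is a positive multiple of $s-t$ and
\[
u(x,t)\ge\A^{\nu}e^{\A}u(y,s)\qquad\text{for all large }s.
\]
Translating time, we see that the power $N/p$ of $\A$ in \eqref{main} and \eqref{clean} cannot be lowered, even for $s\le2t$.
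\item[(iii)] Let $K_2>K_1$, $N\ge2$ and $p_1<2$. Then \eqref{main} is false with $\kappa=0$.
\end{enumerate}
\end{theorem}

We do not determine the least admissible $\kappa$. In particular, for $N\ge2$ and $p_1\ge2$ we do not know whether $\kappa=0$ is admissible.

Our last result identifies the size of the constant in \eqref{old}, for all ellipticity bounds and all waiting times. Given $(\bar x,\bar t)$ and positive numbers $\rho_1,\dots,\rho_N,\eta$, set
\begin{gather*}
Q=\prod_i\{|x_i-\bar x_i|<2\rho_i\}\times(\bar t-2\eta,\bar t+2\eta),\\
Q^-=\prod_i\{|x_i-\bar x_i|<\rho_i\}\times\big(\bar t-\tfrac32\eta,\bar t-\tfrac12\eta\big),\qquad
Q^+=\prod_i\{|x_i-\bar x_i|<\rho_i\}\times\big(\bar t+\tfrac12\eta,\bar t+2\eta\big).
\end{gather*}

\begin{theorem}\label{th3}
There is $c>1$, depending only on $N$ and $p_1,\dots,p_N$, such that every non-negative, local weak solution to \eqref{eq}--\eqref{structure} satisfies, whenever $\overline Q\subset\Omega_T$,
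\begin{equation}\label{local}
\esup_{Q^-}u\le e^{cM}\einf_{Q^+}u,\qquad
M=\sum_{i=1}^N\bigg[\frac{K_2\,\eta}{\rho_i^{p_i}}+\Big(\frac{\rho_i^{p_i}}{K_1\eta}\Big)^{\frac1{p_i-1}}\bigg].
\end{equation}
Conversely, for all values of $K_1,K_2,\rho_i,\eta$ there are an equation in the class and a positive solution near $\overline Q$ with $\sup_{Q^-}u\ge e^{M/c}\inf_{Q^+}u$.
\end{theorem}

Taking $\rho_i=\rho^{p/p_i}$ one recovers \eqref{old}, after a finite chain that adjusts the size of the surrounding cylinder. The proof of Theorem \ref{th3} uses very little of \eqref{structure}, and extends to measurable exponents and to fully anisotropic growth; see Remark \ref{rem}.

\subsection{Novelty and Significance}
For the isotropic Trudinger's equation, Harnack's inequality is proved in \cite{Tru,GV,KK}. The sharp dependence of the constant on the ellipticity of a linear equation is due to Moser \cite{Mo2}, and Theorem \ref{th3} is its nonlinear anisotropic counterpart. Sharp inequalities of Li--Yau type for isotropic nonlinear model equations can be found in \cite{AB,KN} and in the recent paper \cite{AHS}. They rest on the maximum principle applied to derivatives or to several points, which is not available for measurable coefficients.

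For \eqref{prototype}, the closest work after \cite{CHSS} is by Ciani, Galeotti and Skrypnik \cite{CGS}. They prove a weak Harnack inequality and discuss a Barenblatt-type profile. For positive solutions of the prototype in $\R^{N+1}$ they obtain
\[
u(x,t)\le\gamma\exp\bigg(\sum_i\Big(\frac{|x_i-y_i|^{p_i}}{s-t}\Big)^{\frac1{p_i-1}}\bigg)u(y,s).
\]
Theorem \ref{th1} replaces the coefficients $1$ in this exponent by the optimal ones, $(p_i-1)p_i^{-p_i/(p_i-1)}<1$. It is also local, allows measurable coefficients, and gives the optimal power of $s/t$. Gaussian bounds with near-optimal exponents for linear equations with rough coefficients go back to Davies \cite{Dav} and to Norris and Stroock \cite{NS}; we are not aware of \eqref{clean} even in the linear case. The H\"older continuity theorem of \cite{CHSS} is neither used nor improved here.

\subsubsection{The Method}
Theorem \ref{th3} follows the scheme of Bombieri and Giusti \cite{BG} and Moser \cite{Mo2}, adapted to Trudinger's equation in \cite{KK}. We apply it to $u^{1/M}$ and use only the Sobolev inequality in $W^{1,1}$, so that the anisotropy plays no role.

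Chaining such an inequality loses a constant factor in the exponent. To avoid this, we follow an average of $\log u$, a quantity going back to Nash \cite{Nash} and Moser \cite{Mo1}, along the segment from $(x,t)$ to $(y,s)$, in the spirit of \cite{NS}. Along this segment $D\log u$ is forced to stay close to a fixed slope. Near that slope, raising a coefficient above $K_1$ can only increase the average, and a second order expansion becomes possible. The average is taken against an almost Gaussian density whose width is tuned to this expansion, separately in each direction.

\subsubsection{Structure of the paper}
Sections \ref{S2} and \ref{S3} contain the notation and the energy estimates. Theorem \ref{th3} is proved in Section \ref{S4}. Section \ref{S5} gives the optimal decay in time, and Section \ref{S6} completes the proof of Theorem \ref{th1}. The examples of Theorem \ref{th2} are built in Section \ref{S7}. Two technical lemmas are proved in the Appendix.

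\section{Notation}\label{S2}

\subsection{Indexes and constants}
Sums and products in $i$ run from $1$ to $N$. For $P>1$ we write $P'=P/(P-1)$ and
\[
\phi(\xi)=|\xi|^{P-2}\xi,\qquad G(\xi)=|\xi|^P-P\xi+P-1\qquad(\xi\in\R),
\]
and $\phi_i$ is $\phi$ for $P=p_i$. We set $\chi=1+1/N$ and $\Lambda=K_2/K_1$. The letter $\gamma$ denotes large positive constants that may vary. In Proposition \ref{single} and its proof they depend only on $N,n,m$. From Section \ref{S5} on they depend only on $N$, the $p_i$ and $\Lambda$.

\subsection{Geometry}
We write $\K_\sigma(x)=x+(-\sigma,\sigma)^N$ and $\K_\sigma=\K_\sigma(0)$. The number $u^*(x,t)$ is the limit of the essential suprema of $u$ over balls of $\R^{N+1}$ shrinking to $(x,t)$, and $u_*$ is defined with infima. If $u\in C(0,T;L^1_{\loc})$, then $u_*\le u\le u^*$ almost everywhere on every time slice.

\section{Functional Setting and Auxiliary Results}\label{S3}

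\subsection{Definition of weak solution}
A function $u\ge0$ is a local weak solution to \eqref{eq}--\eqref{structure} if
\[
u\in C(0,T;L^1_{\loc}(\Omega))\cap L^\infty_{\loc}(\Omega_T),\qquad D_i\big(u^{\frac1{p_i-1}}\big)\in L^{p_i}_{\loc}(\Omega_T)\quad\text{for all }i,
\]
and \eqref{eq} holds in the sense of distributions, with $A_i=0$ on $\{u=0\}$. The weak solutions of \cite{CHSS} are locally bounded \cite[Section 3.4]{CHSS}, so they belong to this class. We use no other result of \cite{CHSS}.

Note that $A_i\in L_{\loc}^{p_i'}$, and that $D_i\max\{u,\eps\}\in L^{p_i}_{\loc}$ for every $\eps>0$. On $\{u>0\}$ put
\[
w=\log u,\qquad \xi=\frac{Du}{u},\qquad b=\frac{A(x,t,u,Du)}{u},\qquad E=b\cdot\xi,
\]
and let $\xi$, $b$, $E$ vanish on $\{u=0\}$. By \eqref{structure} there are measurable functions $a_i(x,t)$ such that
\begin{equation}\label{coef}
u_t=\dive(ub),\qquad b_i=a_i\,\phi_i(\xi_i),\qquad K_1\le a_i\le K_2 .
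\end{equation}
This form is preserved by reflections of the coordinates and by multiplying $u$ by a positive constant. The substitution $x_i\to x_i/\rho_i$, $t\to t/\eta$ multiplies $a_i$ by $\eta/\rho_i^{p_i}$.

\subsection{Energy solutions}
It is convenient to work in a wider class. Let $0\le u\in C(0,T;L^1_{\loc})\cap L^\infty_{\loc}$ satisfy $D\max\{u,\eps\}\in L^1_{\loc}$ for all $\eps>0$, and define $\xi$ as above. Let $b$ be a vector field, vanishing on $\{u=0\}$, with $ub\in L^1_{\loc}$. Assume that $E=b\cdot\xi$ is non-negative, and locally integrable on each set $\{u>\eps\}$. We call $(u,b)$ an \emph{energy solution} if
\begin{equation}\label{chain}
\partial_tf(u)=\dive\big(uf'(u)\,b\big)-u^2f''(u)\,E
\end{equation}
in the sense of distributions, whenever $f'$ is continuous, piecewise $C^1$, and constant near $0$.

\begin{lemma}\label{lchain}
Local weak solutions to \eqref{eq}--\eqref{structure} are energy solutions.
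\end{lemma}

The only structure needed in Section \ref{S4} is that, for some $1<n\le m$ and $M\ge1$, almost everywhere
\begin{equation}\label{growth}
\Big|\frac{\xi}{M}\Big|^n\le1+\frac EM,\qquad |b\cdot\omega|\le E+M(1+|\omega|)^m\quad\text{for all }\omega\in\R^N .
\end{equation}
The following lemma allows $u$ to vanish. Both lemmas are proved in the Appendix.

\begin{lemma}\label{lzero}
Let $(u,b)$ be an energy solution satisfying \eqref{growth}. Then $u^\alpha(E+|b|+|\xi|)\in L^1_{\loc}$ for all $\alpha>0$. Moreover, \eqref{chain} and $Df(u)=uf'(u)\xi$ hold for every $f\in C[0,\infty)\cap C^2(0,\infty)$ such that $|uf'(u)|+|u^2f''(u)|=O(u^\alpha)$ as $u\to0$, for some $\alpha>0$.
\end{lemma}

\subsection{Local Energy Estimates}

\begin{lemma}\label{lenergy}
Let $\beta,c_0>0$, and let $v\ge0$ be bounded and continuous in time with values in $L^1$ on a cylinder $Q'=\K_\sigma\times[t_1,t_2]$. Let $\tilde E\ge0$ with $v\tilde E\in L^1(Q')$, let $c$ be a bounded function, and assume
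\begin{equation}\label{veq}
\begin{gathered}
v_t=\pm\beta\dive(v\tilde b)+\beta c\,v\tilde E,\\
|Dv|\le\beta v(1+\tilde E),\qquad |\tilde b\cdot\omega|\le\tilde E+(1+|\omega|)^m\quad\text{for all }\omega\in\R^N .
\end{gathered}
\end{equation}
Let $0\le\zeta\le1$ vanish on the lateral boundary of $Q'$, with $|D\zeta|+|\zeta_t|\le1/\delta$ and $\delta\le1$. Suppose that either $c\le-c_0$ and $\zeta(\cdot,t_1)=0$, or $c\ge c_0$ and $\zeta(\cdot,t_2)=0$. Then
\begin{equation}\label{energy}
\Big(\iint_{Q'}(v\zeta^m)^\chi\Big)^{1/\chi}+\beta\iint_{Q'}v\tilde E\zeta^m\le\gamma(N,m,c_0)\,\frac{1+\beta}{\delta^{m}}\iint_{Q'}v .
\end{equation}
\end{lemma}

\begin{proof}
The last condition in \eqref{veq}, with $\omega=2mD\zeta/(c_0\zeta)$, gives
\[
m\zeta^{m-1}|\tilde b\cdot D\zeta|\le\tfrac12c_0\tilde E\zeta^m+\gamma\delta^{-m}.
\]
Test the equation with $\zeta^m$, over $(t_1,t)$ in the first case and over $(t,t_2)$ in the second. This bounds $\sup_t\int v\zeta^m$ and $\beta\iint v\tilde E\zeta^m$ by the right-hand side of \eqref{energy}. By the bound on $|Dv|$, the same is true of $\iint|D(v\zeta^m)|$. Now apply on each time slice the inequality $\int|f|^\chi\le\gamma\|f\|_1^{1/N}\|Df\|_1$, which follows from the inequalities of H\"older and Sobolev.
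\end{proof}

\section{Harnack's Inequality at a Single Scale}\label{S4}

In this section, except in \S\ref{ss43}, $Q$ and $Q^\pm$ are the cylinders of Theorem \ref{th3} with $(\bar x,\bar t)=(0,0)$ and $\rho_i=\eta=1$.

\begin{propo}\label{single}
Let $(u,b)$ be an energy solution satisfying \eqref{growth} near $\overline Q$. Then
\[
\esup_{Q^-}u\le e^{\gamma M}\einf_{Q^+}u,\qquad \gamma=\gamma(N,n,m).
\]
\end{propo}

Fix $\eps>0$ and put
\[
W=\frac{\log u}{M},\qquad W_\eps=\frac2M\log(\sqrt u+\eps)\ge W,\qquad \vartheta=\frac{\sqrt u}{\sqrt u+\eps},\qquad b_\eps=\frac{\vartheta b}{M},\qquad E_\eps=\frac{\vartheta E}{M}.
\]
Lemma \ref{lzero} and \eqref{growth} give
\begin{equation}\label{Weps}
\partial_tW_\eps=\dive b_\eps+\frac{1+\vartheta}{2}E_\eps,\qquad |DW_\eps|^n\le1+E_\eps,\qquad |b_\eps\cdot\omega|\le E_\eps+(1+|\omega|)^m .
\end{equation}

\subsection{Upper bounds for exponentials}
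For $0\le\sigma\le\frac14$ let
\[
Q^-_\sigma=\K_{1+\sigma}\times\big(-\tfrac32-\sigma,-\tfrac12+\sigma\big),\qquad Q_\sigma^+=\K_{1+\sigma}\times\big(\tfrac12-\sigma,2\big).
\]

\begin{lemma}\label{lmoser}
Let $Z=W$ and $Q_\sigma=Q_\sigma^-$, or let $Z=-W_\eps$ and $Q_\sigma=Q^+_\sigma$. Then for $0<\beta\le1$ and $0\le\sigma<\sigma'\le\frac14$,
\begin{equation}\label{moser}
\esup_{Q_\sigma}e^{\beta Z}\le\frac{\gamma}{(\sigma'-\sigma)^{\gamma}}\iint_{Q_{\sigma'}}e^{\beta Z}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lzero}, for every $\beta>0$ the function $v=e^{\beta Z}$ satisfies \eqref{veq}, with
\begin{align*}
\tilde b&=b/M,& \tilde E&=E/M,& c&=1-\beta/M &&\text{if }Z=W,\\
\tilde b&=b_\eps,& \tilde E&=E_\eps,& c&=-\tfrac12(1+\vartheta)-\beta\vartheta/M &&\text{if }Z=-W_\eps .
\end{align*}
Suppose first that $\beta=M\chi^{k+1/2}\le1$ with $k\in\mathbb Z$. For all the exponents $\beta_j=\beta\chi^j$ we then have $|c|\ge c_0=1-\chi^{-1/2}$. In the first case we use cutoffs vanishing at both ends of the time interval. In the second case $c<0$, and they need to vanish only at the bottom. With $\sigma_j=\sigma+2^{-j}(\sigma'-\sigma)$, Lemma \ref{lenergy} yields
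\[
\Big(\iint_{Q_{\sigma_{j+1}}}e^{\beta_{j+1}Z}\Big)^{1/\chi}\le\frac{\gamma^{j+1}}{(\sigma'-\sigma)^m}\iint_{Q_{\sigma_j}}e^{\beta_jZ}.
\]
Raising this to the power $\chi^{-j}$ and iterating gives \eqref{moser}. For a general $\beta\in(0,1]$, use the exponent of the above form that lies in $(\beta/\chi,\beta]$, and H\"older's inequality.
\end{proof}

\subsection{A logarithmic estimate}

\begin{lemma}\label{llog}
There is $k\in\R$ such that, for all $\lambda>0$,
\[
\big|Q^-_{1/4}\cap\{W_\eps>k+\gamma+\lambda\}\big|+\big|Q^+_{1/4}\cap\{W_\eps<k-\gamma-\lambda\}\big|\le\gamma\lambda^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $\zeta(x)=\min\{1,\,4-2\max_i|x_i|\}$ on $\K_2$, and let $\overline W(t)$ be the mean of $W_\eps(\cdot,t)$ with weight $\zeta^m$. This weight is a superposition of the characteristic functions of the cubes $\K_\sigma$, $\frac32\le\sigma\le2$. Poincar\'e's inequality on these cubes and Jensen's inequality therefore give, as in \cite{DK},
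\[
\int_{\K_{3/2}}|W_\eps-\overline W|^n\,dx\le\gamma\int_{\K_2}|DW_\eps|^n\zeta^m\,dx .
\]
Test \eqref{Weps} with $\zeta^m$, and use $m\zeta^{m-1}|b_\eps\cdot D\zeta|\le\frac14E_\eps\zeta^m+\gamma$. We find a constant $\gamma_1$ such that the absolutely continuous function $Y(t)=\overline W(t)-\overline W(0)+\gamma_1t$ satisfies
\[
\gamma\,Y'(t)\ge\int_{\K_{3/2}}|W_\eps-\overline W|^n\,dx,\qquad Y(0)=0 .
\]
Put $k=\overline W(0)$. If $t<0$ and $W_\eps>k+2\gamma_1+\lambda$, then $W_\eps-\overline W\ge\lambda+|Y|$. If $t>0$ and $W_\eps<k-2\gamma_1-\lambda$, then $\overline W-W_\eps\ge\lambda+|Y|$. Hence the two sets have total measure at most
\[
\gamma\int_{-2}^2\frac{Y'\,dt}{(\lambda+|Y|)^n}\le\gamma\lambda^{1-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
With the constants of Lemma \ref{llog}, let $Z=W-k-\gamma$ on $Q_\sigma=Q_\sigma^-$, or $Z=k-\gamma-W_\eps$ on $Q_\sigma=Q_\sigma^+$. In both cases $Z$ is bounded above, \eqref{moser} holds, and $|Q_{1/4}\cap\{Z>\lambda\}|\le\gamma\lambda^{1-n}$.

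Let $S(\sigma)=\esup_{Q_\sigma}Z_+$, and let $\sigma<\sigma'$. Suppose that $S=S(\sigma')$ is so large that $\beta=2(n-1)S^{-1}\log S$ lies in $(0,1]$. Splitting at the level $S/2$, we get
\[
\iint_{Q_{\sigma'}}e^{\beta Z}\le\gamma e^{\beta S/2}+\gamma e^{\beta S}S^{1-n}=2\gamma e^{\beta S/2}.
\]
So \eqref{moser} implies
\[
S(\sigma)\le\frac S2+\frac{S}{2(n-1)}\cdot\frac{\log\big(\gamma(\sigma'-\sigma)^{-\gamma}\big)}{\log S}.
\]
Either the last term is at most $S/4$, or $S\le\gamma(\sigma'-\sigma)^{-\gamma}$. In all cases, then,
\[
S(\sigma)\le\tfrac34S(\sigma')+\gamma(\sigma'-\sigma)^{-\gamma}.
\]
Iterating along $\sigma_j=\frac14(1-\mu^j)$, where $\mu<1$ and $\mu^\gamma>\frac34$, gives $S(0)\le\gamma$. Thus $\esup_{Q^-}W\le\einf_{Q^+}W_\eps+\gamma$, and we let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}\label{ss43}
Each summand of $M$ is at least $1$, because $K_2\ge K_1$. After rescaling to the unit cylinder, \eqref{coef} holds with
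\[
M^{1-p_i}\le\frac{K_1\eta}{\rho_i^{p_i}}\le a_i\le\frac{K_2\eta}{\rho_i^{p_i}} .
\]
Since $E=\sum_ia_i|\xi_i|^{p_i}$, we have $|\xi_i/M|^{p_i}\le E/M$. Also $|b_i\omega_i|\le a_i|\xi_i|^{p_i}+a_i|\omega_i|^{p_i}$. So \eqref{growth} holds with $n=p_1$, $m=p_N$, and $M$ replaced by $c(N,p_1)M$. Proposition \ref{single} gives \eqref{local}.

For the converse it suffices to treat each of the $2N$ terms of $M$ separately. Let $\bar x=0$ and $P=p_i$. The function $\exp(\ell x_i+K_1\ell^Pt)$, with $\ell^{P-1}=\rho_i/(K_1\eta)$, solves \eqref{coef} with coefficient $K_1$. It satisfies
\[
\log\frac{\sup_{Q^-}u}{\inf_{Q^+}u}\ge2\ell\rho_i-K_1\ell^P\eta=\Big(\frac{\rho_i^P}{K_1\eta}\Big)^{\frac1{P-1}} .
\]
Next, let $V>0$ be the first Dirichlet eigenfunction of the $P$-Laplacian on $(-3\rho_i,3\rho_i)$. Then $e^{-\lambda t}V(x_i)^{P-1}$ solves \eqref{coef} with coefficient $K_2$, for $\lambda=c(P)K_2/\rho_i^P$. For this solution the logarithm above is at least $\lambda\eta$. \qed

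\begin{remark}\label{rem}
No relation between $n$ and $m$ is required in Proposition \ref{single}. For example, $b=|\xi|^{p(x,t)-2}\xi$ satisfies \eqref{growth} with $M=1$ for every measurable exponent $n\le p(x,t)\le m$. As another example, let $b=a(x,t)\nabla H(\xi)$ with $K_1\le a\le K_2$, where $H$ is $C^1$, convex, even, positive off the origin, and $\lambda^nH(\xi)\le H(\lambda\xi)\le\lambda^mH(\xi)$ for $\lambda\ge1$. Then $E\ge K_1H(\xi)$ and $|b\cdot\omega|\le E+K_2H(\omega)$. Given a time scale $\eta$, John's theorem provides a linear change of variables after which $\{|\xi|\le1\}\subset\{\eta H\le1\}\subset\{|\xi|\le\sqrt N\}$. After dividing time by $\eta$, \eqref{growth} holds with $M=M(N,n,K_1,K_2)$. So energy solutions satisfy a Harnack inequality that is uniform over all scales.
\end{remark}

\section{Decay in Time}\label{S5}

From now on we replace $t$ by $K_1t$, so that $K_1=1$ and $1\le a_i\le\Lambda$. In this section and the next, $u,x,y,t,s,R_i$ are as in Theorem \ref{th1}, and
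\[
\cD=\prod_i[x_i-3R_i,\,x_i+3R_i].
\]

\begin{lemma}\label{lrough}
If $z,z'\in\cD$ and $0<\tau<\tau'\le\min\{3\tau,s\}$, then
\[
u^*(z,\tau)\le\gamma\,e^{\gamma\A(z'-z,\,\tau'-\tau)}\,u_*(z',\tau').
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{th3} with
\[
\bar x=\frac{z+z'}2,\qquad \eta=\frac{\tau'-\tau}{3},\qquad \rho_i=\frac{|z_i-z_i'|}{2}+\eta^{1/p_i},
\]
and with $\bar t$ slightly larger than $\tau'-2\eta$. Then $(z,\tau)\in Q^-$ and $(z',\tau')\in Q^+$. Moreover $\overline Q\subset\Omega_T$ by \eqref{box} and because $\eta<\tau$. Finally, $M\le\gamma(1+\A(z'-z,\tau'-\tau))$.
\end{proof}

\begin{lemma}\label{ldecay}
If $2t\le\tau\le s$, then $u^*(x,t)\le\gamma(\tau/t)^{N/p}u_*(x,\tau)$.
\end{lemma}

\begin{proof}
If $\tau\le16t$, apply Lemma \ref{lrough} four times. Otherwise rescale, keeping the coefficients unchanged, so that $\tau=4$. Then $t<\frac14$, $R_i\ge1$ and $\K_3(x)\subset\cD$. By homogeneity it suffices to prove that $u_*(x,4)\le1$ implies $u^*(x,t)\le\gamma t^{-N/p}$.

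Given $z\in\K_3(x)$ and $0<\tau'<3$, we double the time until it falls in $[\frac32,3)$, and then pass to $(x,4)$. Lemma \ref{lrough} gives $u^*(z,\tau')\le\gamma(\tau')^{-\gamma}$. Hence
\[
\iint_{\K_3(x)\times(0,3)}u^{q'}\le\gamma\qquad\text{for }0<q'\le1/\gamma .
\]

Condition \eqref{growth} holds with $n=p_1$, $m=p_N$ and $M=\gamma$. Fix $q\in(0,1)$ with $q+m(1-q)\le q\chi$, and $J$ with $q\chi^{-J}\le1/\gamma$. For $0\le j\le J$, the function $v=u^{q\chi^{-j}}$ satisfies \eqref{veq} with $c=1-q\chi^{-j}\ge1-q$. So Lemma \ref{lenergy} applies with cutoffs that do not vanish at the bottom, and the bottom may be sent to $0$. Using it for $j=J,\dots,0$, on cylinders shrinking from $\K_3(x)\times(0,3)$ to $\K_2(x)\times(0,2)$, we obtain
\[
\iint_{\K_2(x)\times(0,2)}\big(u^{q\chi}+u^qE\big)\le\gamma .
\]
By \eqref{growth} with $\omega=u^{1-q}b/|b|$, we have $u|b|\le u^qE+\gamma(1+u^{q\chi})$. Testing $u_t=\dive(ub)$ with a cutoff in space, we get
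\[
\int_{\K_1(x)}u(\cdot,2t)\le\int_{\K_2(x)}u(\cdot,2)+\gamma\iint_{\K_2(x)\times(0,2)}u|b|\le\gamma .
\]
By Lemma \ref{lrough}, $u(\cdot,2t)\ge u^*(x,t)/\gamma$ on the box $\prod_i\{|z_i-x_i|<t^{1/p_i}\}\subset\K_1(x)$. This box has measure $2^Nt^{N/p}$, and the claim follows.
\end{proof}

\section{The Sharp Harnack Inequality}\label{S6}

\subsection{An algebraic inequality}
For $P>1$, $1\le a\le\Lambda$, $\ell\ge0$ and real numbers $\xi,\sigma,V$, let
\[
\cL=a\,\phi(\xi)(\xi-\sigma)-P\ell^{P-1}\xi+(P-1)\ell^P+\ell^{P-1}\sigma+V(\xi-\ell).
\]

\begin{lemma}\label{lalg}
With $\gamma=\gamma(P,\Lambda)$ we have
\begin{equation}\label{alg1}
\cL\ge-\gamma\big(\ell^P+|\sigma|^P+|V|^{P'}\big).
\end{equation}
If $\ell>0$, put $d=(P-1)\ell^{P-2}$, $S=|\sigma|/\ell+|V|/\ell^{P-1}$ and $k=\max\{3,P,P'\}$. Then
\begin{equation}\label{alg2}
\cL\ge-\frac{(V-d\sigma)^2}{2Pd}-\gamma\,\ell^P\big(S^3+S^k\big).
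\end{equation}
\end{lemma}

The leading term in \eqref{alg2} does not depend on $\Lambda$.

\begin{proof}
Young's inequality gives \eqref{alg1}. By homogeneity we may assume $\ell=1$ in \eqref{alg2}. Let $S_0\le\frac12$ be a small constant. For $S\ge S_0$, \eqref{alg2} follows from \eqref{alg1}. For $S<S_0$, write
\[
\cL=G(\xi)-(\phi(\xi)-1)\sigma+V(\xi-1)+(a-1)\phi(\xi)(\xi-\sigma).
\]
The last term is non-negative unless $|\xi|\le|\sigma|$, and in that case it is at least $-\Lambda S^P$.

If $|\xi-1|\ge\frac12$, then $G(\xi)\ge(1+|\xi|^P)/\gamma$, while the other terms add up to at least $-\gamma S(1+|\xi|^P)$. So $\cL\ge0$ once $S_0$ is small.

If $h=\xi-1$ satisfies $|h|<\frac12$, the last term is non-negative, and $\cL\ge h^2/\gamma-\gamma S|h|$. Thus $\cL\ge0$ unless $|h|\le\gamma S$. In the latter case Taylor's formula gives
\[
\cL\ge\tfrac12Pd\,h^2+(V-d\sigma)h-\gamma S^3,
\]
and we minimize over $h$.
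\end{proof}

\subsection{Transport of a logarithmic average}
After reflections we may assume $y_i\le x_i$ for all $i$. When written without arguments, $\A$ and $\A_i$ are evaluated at $(y-x,s-t)$. Put $\Theta=s-t$ and define $\ell_i\ge0$ and $\theta_0$ by
\[
p_i\ell_i^{p_i-1}\Theta=x_i-y_i,\qquad \theta_0=\frac{\Theta}{4(1+\A)} .
\]
Then $\A_i=(p_i-1)\ell_i^{p_i}\Theta$. For $0<\theta\le\Theta/2$ define the continuous, increasing functions
\begin{equation}\label{width}
r_i(\theta)=
\begin{cases}
\theta^{1/p_i}&\text{if }\ell_i^{p_i}\theta\le1,\\[2pt]
\ell_i^{-1}\big[1+2(p_i-1)(\ell_i^{p_i}\theta-1)\big]^{1/2}&\text{if }\ell_i^{p_i}\theta\ge1 .
\end{cases}
\end{equation}
In the first case $r_i\le s^{1/p_i}$, and in the second $r_i\le\gamma\ell_i^{p_i-1}\theta\le\gamma|x_i-y_i|$. So $r_i\le\gamma R_i$.

Let $g_1,\dots,g_N$ be independent standard Gaussian variables. For $\tau\in[t+\theta_0,s-\theta_0]$ set $\theta=\min\{\tau-t,s-\tau\}$ and
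\[
X_i(\tau)=x_i-p_i\ell_i^{p_i-1}(\tau-t)+R_i\tanh\frac{r_i(\theta)\,g_i}{R_i}.
\]
The density $\mu(\cdot,\tau)$ of the vector $X(\tau)$ is supported in $\prod_i[x_i-2R_i,x_i+2R_i]$. It vanishes to infinite order at the boundary of its support, so it is smooth in space and Lipschitz in time.

\begin{lemma}\label{ltransport}
Assume that $u$ is bounded below by a positive constant on $\cD\times[t+\theta_0/2,s]$, and let $\Phi(\tau)=\int w(z,\tau)\mu(z,\tau)\,dz$. Then
\[
\Phi(t+\theta_0)-\Phi(s-\theta_0)\le\A+\sum_i\bigg[\frac1{p_i}\log(1+\A_i)+\gamma\log\frac{1+\A}{1+\A_i}\bigg]+\gamma .
\]
\end{lemma}

\begin{proof}
Let $\sigma_i=D_i\log\mu$ and $V_i=\dot X_i+p_i\ell_i^{p_i-1}$, where the dot is the derivative in $\tau$, and regard $V_i$ as a function of the position $X_i$. With $\lambda_i=r_i/R_i\le\gamma$, a direct computation gives
\begin{equation}\label{Vsigma}
V_i=\frac{\dot r_i\,g_i}{\cosh^2(\lambda_ig_i)},\qquad
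\sigma_i=\frac{\cosh^2(\lambda_ig_i)}{r_i}\big(-g_i+2\lambda_i\tanh(\lambda_ig_i)\big).
\end{equation}
Both are odd in $g_i$, so they have mean zero. By \eqref{chain} and the definition of $\mu$,
\[
w_\tau=\dive b+E,\qquad \mu_\tau+\sum_iD_i\big((V_i-p_i\ell_i^{p_i-1})\mu\big)=0 .
\]
Hence $\Phi$ is absolutely continuous, and
\begin{equation}\label{Phi}
\begin{aligned}
\Phi'&=\sum_i\int\Big[a_i\phi_i(\xi_i)(\xi_i-\sigma_i)+(V_i-p_i\ell_i^{p_i-1})\xi_i\Big]\mu\,dz
=-\frac{\A}{\Theta}+\sum_i\EE\,\cL_i .
\end{aligned}
\end{equation}
Here $\cL_i$ is the quantity $\cL$ formed with $p_i,a_i,\ell_i,\xi_i,\sigma_i,V_i$.

We estimate $\EE\,\cL_i$, dropping the index $i$ and writing $P=p_i$. Gaussian variables have all exponential moments. So \eqref{Vsigma} gives, for each fixed $j\ge1$,
\begin{equation}\label{moments}
\big(\EE|V-\dot rg|^j\big)^{1/j}\le\gamma\lambda^2|\dot r|,\qquad \big(\EE|\sigma+g/r|^j\big)^{1/j}\le\gamma\lambda^2/r .
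\end{equation}

\emph{Times with $\ell^P\theta\le1$.} By \eqref{alg1} and \eqref{moments},
\[
\EE\,\cL\ge-\gamma\big(\ell^P+r^{-P}+|\dot r|^{P'}\big)\ge-\gamma/\theta .
\]
At these times $\theta_0\le\theta\le\gamma\Theta/(1+\A_i)$. Their total contribution to $-\int\EE\,\cL\,d\tau$ is therefore at most
\[
\gamma+\gamma\log\frac{1+\A}{1+\A_i}.
\]

\emph{Times with $\ell^P\theta\ge1$.} Here $\ell r\ge1$. By \eqref{width}, $\dot r=d/r$ on the first half of the interval and $\dot r=-d/r$ on the second half, where $d=(P-1)\ell^{P-2}$. By \eqref{moments}, $V-d\sigma$ differs from $(\dot r+d/r)g$ by at most $\gamma\lambda^2d/r$ in $L^2$. Moreover,
\[
\ell^P\,\EE(S^3+S^k)\le\frac{\gamma\ell^P}{(\ell r)^3}\le\frac{\gamma}{\ell r}\cdot\frac{|\dot r|}{r}.
\]
So \eqref{alg2} gives
\[
\EE\,\cL\ge-\bigg[\frac2P\,\mathbf 1_{\{\dot r>0\}}+\gamma\frac{r^2}{R^2}+\frac{\gamma}{\ell r}\bigg]\frac{|\dot r|}{r}.
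\]
On each half of the interval $r$ is monotone and lies in $[1/\ell,\gamma R]$, so the last two terms have bounded integrals. The first contributes at most
\[
\frac2P\log\big(\ell\,r(\Theta/2)\big)\le\frac1P\log(1+\A_i).
\]
Integrating \eqref{Phi} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
We may assume $u^*(x,t)>0$. A finite chain of applications of Lemma \ref{lrough} then shows that the hypothesis of Lemma \ref{ltransport} holds. For $z\in\cD$ we have
\begin{equation}\label{ends}
\begin{aligned}
u^*(x,t)&\le\gamma\,(1+\theta_0/t)^{N/p}\,e^{\gamma\A(z-x,\theta_0)}\,u_*(z,t+\theta_0),\\
u^*(z,s-\theta_0)&\le\gamma\,e^{\gamma\A(y-z,\theta_0)}\,u_*(y,s).
\end{aligned}
\end{equation}
The second inequality is Lemma \ref{lrough}, and so is the first when $\theta_0\le2t$. When $\theta_0>2t$, use Lemma \ref{ldecay} up to the time $t+\theta_0/2$, and then Lemma \ref{lrough}.

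Since $\ell_i^{p_i}\theta_0\le\gamma$, both $r_i(\theta_0)$ and $\ell_i^{p_i-1}\theta_0$ are at most $\gamma\theta_0^{1/p_i}$. Therefore
\[
|X_i(t+\theta_0)-x_i|+|X_i(s-\theta_0)-y_i|\le\gamma\theta_0^{1/p_i}(1+|g_i|).
\]
Take logarithms in \eqref{ends}, put $z=X(t+\theta_0)$ and $z=X(s-\theta_0)$ respectively, and average. The terms involving $\A(\cdot,\theta_0)$ have bounded means, so
\[
\log u^*(x,t)\le\Phi(t+\theta_0)+\frac Np\log\Big(1+\frac{\theta_0}t\Big)+\gamma,\qquad
\Phi(s-\theta_0)\le\log u_*(y,s)+\gamma .
\]
We combine these with Lemma \ref{ltransport}. Since
\[
\prod_i(1+\A_i)^{1/p_i}\le(1+\A)^{N/p}\qquad\text{and}\qquad\Big(1+\frac{\theta_0}{t}\Big)(1+\A)\le\frac st+\A,
\]
inequality \eqref{main} follows. \qed

\section{Optimality}\label{S7}

Recall that $K_1=1$ and $K_2=\Lambda$. All the examples are positive, locally Lipschitz solutions to \eqref{coef}, that is, to \eqref{eq} with $A_i=a_i(x,t)u^{2-p_i}|D_iu|^{p_i-2}D_iu$. A product of solutions that depend on disjoint groups of space variables is again a solution.

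\subsection{The fundamental solution}
In one dimension, $w=-\frac1P\log t-\A(x,t)$ satisfies $\phi(w_x)=-x/(Pt)$ and $w_t=-1/(Pt)+|w_x|^P$. So $e^w$ is a solution, and hence so is $\B$. The function $\A$ is homogeneous of degree one in $(z,\tau)$. Thus $\A(y,s)-\A(x,t)=\A(y-x,s-t)$ when $y=(s/t)x$, which proves Theorem \ref{th2}(i).

\subsection{Supersolutions as solutions}
From now on $\Lambda>1$.

\begin{lemma}\label{labsorb}
Let $u=e^w$ be locally Lipschitz on $\R^N\times I$, where $I$ is an interval, and let
\[
u_t=\sum_iD_i\big(u\,a_i\phi_i(D_iw)\big)+\cR u,\qquad a_1=1 .
\]
Assume $-2\le D_1w\le-\frac12$ and $0\le\cR\le2^{-p_1}(\Lambda-1)$. Then the same equation holds without the term $\cR u$, with a new measurable coefficient $a_1\in[1,\Lambda]$.
\end{lemma}

\begin{proof}
Let $J=u^{-1}\int_{x_1}^\infty\cR u\,dx_1$. Then $0\le J\le2\sup\cR$ and $\cR u=-D_1(uJ)$. Take $a_1=1+J/|D_1w|^{p_1-1}$.
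\end{proof}

Let $P>1$, $0\le\nu\le2$, let $\delta>0$ be small, and put $H=(1+\delta)P(P-1)$. Let $k$ be the even $C^{1,1}$ function with $k(0)=0$ and $k'(\sigma)=\min\{\sigma/H,\delta^2\}$ for $\sigma\ge0$. For $x\in\R$ and $t\ge t_0\ge\delta^{-6}$ define
\begin{equation}\label{profile}
w=-x+t-t\,k(z/t)-\nu\log t,\qquad z=x-Pt,\qquad \lambda=k'(z/t).
\end{equation}
Then $w_x=-(1+\lambda)$ and $|\lambda|\le\delta^2$. Since $\sigma k'(\sigma)-k(\sigma)=\frac H2k'(\sigma)^2$, the residual $\cR=w_t-(\phi(w_x))_x-|w_x|^P$ equals
\[
\cR=\frac H2\lambda^2-G(1+\lambda)+\frac{(P-1)(1+\lambda)^{P-2}k''(z/t)-\nu}{t}.
\]
By Taylor's formula, $G(1+\lambda)\le\frac12P(P-1)(1+\gamma\delta^2)\lambda^2$. Call $\{|z|<\delta^2Ht\}$ the inner region. There $k''=1/H$, while outside $k''=0$ and $|\lambda|=\delta^2$. So for small $\delta$,
\begin{equation}\label{residual}
\begin{gathered}
\cR\ge\frac{\delta\lambda^2}{\gamma}+\frac1t\Big(\frac{1-2\delta}{P}-\nu\Big)\quad\text{in the inner region},\\
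\cR\ge0\quad\text{outside it},\qquad \cR\le\gamma\delta^4\quad\text{everywhere}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
In \eqref{profile} take $\nu=(1-2\delta)/P$, so that $0\le\cR\le\gamma\delta^4$. For $t<t_0$ continue $w$ by
\[
w=-x+t-t_0\,k(z/t_0)-\nu\log t_0+\tfrac12H\delta^4(t-t_0).
\]
For these times, with $\lambda=k'(z/t_0)$, the residual is
\[
\tfrac12H\delta^4-G(1+\lambda)+(P-1)(1+\lambda)^{P-2}k''(z/t_0)/t_0\in[0,\gamma\delta^4].
\]
By Lemma \ref{labsorb}, for small $\delta$ the function $e^w$ is a solution in $\R\times\R$. For $s>t_0$,
\[
w(Pt_0,t_0)-w(Ps,s)=(P-1)(s-t_0)+\frac{1-2\delta}{P}\log\frac s{t_0},
\]
and $(P-1)(s-t_0)$ is the value of \eqref{action} between the two points. Now multiply these solutions for $P=p_1,\dots,p_N$, choosing $\delta$ so small that $(1-2\delta)N/p$ exceeds the given exponent.
\end{proof}

\subsection{Anomalous decay}
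We prove Theorem \ref{th2}(iii). Let $P=p_1<2$ and $q=p_2$. We construct a positive solution in $\R^2\times(t_0,\infty)$ such that, for some $\delta>0$,
\begin{equation}\label{goal}
u(Pt,0,t)=e^{-(P-1)t}\,t^{-\frac{1+\delta}{P}-\frac1q}.
\end{equation}
This suffices. Indeed, multiply $u$ by the one-dimensional fundamental solutions in $x_3,\dots,x_N$, and move the origin of time to $t_0$. Compare a fixed point of the ray in \eqref{goal} with the point of the ray at time $s\to\infty$. The ratio of the values is of order $s^{N/p+\delta/P}e^{\A}$, whereas $s/t+\A$ is of order $s$.

Let $w_1(x_1,t)$ be given by \eqref{profile} with $\nu=(1+\delta)/P$. Let $\cR_1$ be its residual, and put $\zeta=z/\sqrt t$. In the inner region $\lambda=\zeta/(H\sqrt t)$. So by \eqref{residual} there is $L$, independent of $\delta$, such that in the inner region
\begin{equation}\label{R1}
\cR_1\ge-3\delta/t,\qquad\text{and}\qquad\cR_1\ge\delta/t\quad\text{if }|\zeta|\ge L .
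\end{equation}
Let $\bar a=(1+\Lambda)/2$, $\varsigma=x_2t^{-1/q}$, and $\B_2=t^{-1/q}\exp(-\A_2(x_2,\bar at))$, which is a solution with coefficient $\bar a$. Let $\pi$ be the probability measure proportional to $\B_2(\varsigma,1)\,d\varsigma$. Fix $\alpha\in C_c^\infty(\R)$ with $\alpha'=1$ on $[-L,L]$. Fix an even $\beta\in C_c^\infty(\R\setminus\{0\})$, not identically zero, with $\int\beta\,d\pi=0$. For small $\eps>0$ define
\[
u=e^w=e^{w_1}\,\B_2\,e^{\psi},\qquad \psi=\log\big(1+\eps\,\alpha(\zeta)\beta(\varsigma)\big).
\]
Then \eqref{goal} holds. We choose first $\eps$, then $\delta$, and then $t_0$. We take $t_0$ so large that the support of $\alpha(\zeta)$ lies in the inner region and $-2\le D_1w\le-\frac12$. Define $\cR$ and its mean $\overline\cR(x_1,t)$ by
\[
\cR u=u_t-D_1\big(u\phi_1(D_1w)\big)-\bar a\,D_2\big(u\phi_2(D_2w)\big),\qquad
\overline\cR=\frac{\int\cR u\,dx_2}{\int u\,dx_2}.
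\]

\medskip
\noindent\textbf{Claim 1.} $|\cR-\cR_1|\le\gamma\eps/t$, and hence $|\cR-\overline\cR|\le\gamma\eps/t$.

\begin{proof}
The difference vanishes off the support of $\psi$. On that support, $\lambda=O(t^{-1/2})$, $D_1\lambda=O(1/t)$, $D_1\psi=O(\eps t^{-1/2})$ and $D_1^2\psi=O(\eps/t)$. Therefore
\[
\psi_t=-PD_1\psi+O(\eps/t),\qquad |D_1w|^P-|D_1w_1|^P=-PD_1\psi+O(\eps/t),
\]
and the leading terms cancel in $\cR-\cR_1$. Also $D_1[\phi_1(D_1w)-\phi_1(D_1w_1)]=O(\eps/t)$. On the support of $\beta$ the derivative $D_2\log\B_2$ does not vanish. So, by scaling, the change in $D_2\phi_2(D_2w)+|D_2w|^q$ caused by $\psi$ is $t^{-1}$ times a smooth function of $(\zeta,\varsigma,\eps)$ that vanishes at $\eps=0$.
\end{proof}

\noindent\textbf{Claim 2.} If $\delta\le\eps^2/\gamma$ and $t_0$ is large, then $0\le\overline\cR\le\gamma\delta^4$.

\begin{proof}
Since $\int\beta\,d\pi=0$, the integral $\int u\,dx_2$ is a constant multiple of $e^{w_1}$. Integrating the definition of $\cR$ in $x_2$, we find
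\[
\overline\cR=\cR_1+(1+\lambda)\Xi-D_1\Xi,\qquad
\Xi=\int\big[\phi_1(D_1w_1+D_1\psi)-\phi_1(D_1w_1)\big]e^\psi\,d\pi .
\]
The function $\Xi$ is smooth in $(\zeta,t^{-1/2})$ and vanishes off the support of $\alpha$. In its Taylor expansion the linear term drops out, because $\int e^\psi D_1\psi\,d\pi=0$. Since $\phi_1''(-1)=(P-1)(2-P)$, we get $D_1\Xi=O(t^{-3/2})$ and
\[
\overline\cR=\cR_1+\frac{(P-1)(2-P)}{2}\cdot\frac{\eps^2\alpha'(\zeta)^2}{t}\int\beta^2e^{-\psi}\,d\pi+O(t^{-3/2}),
\]
where the error term vanishes off the support of $\alpha$. Because $P<2$, the middle term is non-negative, and it is at least $\eps^2/(\gamma t)$ for $|\zeta|\le L$. The claim now follows from \eqref{R1} and \eqref{residual}.
\end{proof}

Let $J_2=u^{-1}\int_{x_2}^\infty(\cR-\overline\cR)u\,dx_2$, so that $(\cR-\overline\cR)u=-D_2(uJ_2)$. The integrand is even in $x_2$ and has total integral zero. Hence $J_2$ is odd in $x_2$. We use Claim 1, integrating from $0$ when $|\varsigma|\le1$, and using $\int_{|\varsigma|}^\infty\B_2(\cdot,1)\le\gamma\B_2(\varsigma,1)$ otherwise. This gives
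\[
|J_2|\le\gamma\eps\,t^{\frac1q-1}\min\{|\varsigma|,1\}.
\]
On the other hand $\phi_2(D_2\log\B_2)=-x_2/(q\bar at)$, so $|\phi_2(D_2w)|\ge t^{\frac1q-1}|\varsigma|/\gamma$ for small $\eps$. Therefore $a_2=\bar a-J_2/\phi_2(D_2w)$ takes values in $[1,\Lambda]$ if $\eps$ is small, and
\[
u_t=D_1\big(u\phi_1(D_1w)\big)+D_2\big(u\,a_2\phi_2(D_2w)\big)+\overline\cR u .
\]
By Claim 2, Lemma \ref{labsorb} applies when $\delta$ is small, and $u$ is a solution. This completes the proof of Theorem \ref{th2}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lchain}}
The argument is the classical one of Alt and Luckhaus \cite{AL}. Every admissible $f$ is a difference of convex admissible functions, so we may assume that $f$ is convex. For small $h\ne0$,
\[
\frac{u(\cdot,t+h)-u(\cdot,t)}{h}=\dive A^h,\qquad A^h=\frac1h\int_t^{t+h}A\,d\tau .
\]
Let $0\le\varphi\in C_c^\infty(\Omega_T)$. The function $f'(u)\varphi$ is bounded, its $i$-th derivative lies in $L^{p_i}$, and $A_i^h\in L^{p_i'}_{\loc}$. By mollification it is an admissible test function. Convexity then gives, for $h>0$,
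\[
\iint\frac{f(u(\cdot,t+h))-f(u(\cdot,t))}{h}\,\varphi\ge-\iint A^h\cdot D\big(f'(u)\varphi\big),
\]
and the opposite inequality for $h<0$. Letting $h\to0$ from both sides yields \eqref{chain}. \qed

\subsection{Proof of Lemma \ref{lzero}}
Let $a=1/(m-1)$, $0<\eps<\delta\le1$, and $0\le\zeta\in C_c^\infty(\Omega_T)$. Below, $C$ is independent of $\eps$ and $\delta$. Use \eqref{chain} with
\[
f'(u)=-\big(\delta^a-\max\{u,\eps\}^a\big)_+,\qquad f(\delta)=0,
\]
and test with $\zeta^m$. As $\eps\to0$ we obtain
\[
a\iint_{\{u<\delta\}}u^{1+a}E\,\zeta^m\le C\delta^{1+a}+m\delta^a\iint_{\{u<\delta\}}u\,\zeta^{m-1}|b\cdot D\zeta|<\infty .
\]
Apply \eqref{growth} with $\omega=\frac{2m}{a}(\delta/u)^aD\zeta/\zeta$. Since $am=1+a$, on $\{0<u<\delta\}$ we get
\[
m\delta^au\,\zeta^{m-1}|b\cdot D\zeta|\le\tfrac a2u^{1+a}E\,\zeta^m+C\delta^{1+a}.
\]
After absorption, $\iint_{\{\delta/2\le u<\delta\}}E\,\zeta^m\le C$. Summing over dyadic values of $\delta$ shows that $u^\alpha E\in L^1_{\loc}$ for every $\alpha>0$. By \eqref{growth}, $|b|+|\xi|\le C(1+E)$, which proves the first assertion.

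Now let $f$ be as in the statement, with $\alpha\le1$. Let $f_\eps$ coincide with $f$ on $[\eps,\infty)$ and with its tangent line at $\eps$ on $[0,\eps]$. Then $f_\eps\to f$ locally uniformly, and $|uf_\eps'|+|u^2f_\eps''|\le Cu^\alpha$ on bounded sets. Dominated convergence gives \eqref{chain} for $f$. The formula for $Df(u)$ follows in the same way from the one for $f(\max\{u,\eps\})$. \qed

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt, S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{AHS} B. Andrews, D. Hauer, J. Slegers, \emph{A multi-point maximum principle to prove the global Harnack inequality for the doubly nonlinear heat equation}, arXiv:2610.21732.

\bibitem{AB} G. Auchmuty, D. Bao, \emph{Harnack-type inequalities for evolution equations}, Proc. Amer. Math. Soc. 122 (1994), 117--129.

\bibitem{BG} E. Bombieri, E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

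\bibitem{CGS} S. Ciani, M. Galeotti, I. I. Skrypnik, \emph{The weak Harnack inequality and the rigidity of the anisotropic Trudinger's equation}, arXiv:2607.26695.

\bibitem{CHSS} S. Ciani, E. Henriques, M. O. Savchenko, I. I. Skrypnik, \emph{Qualitative properties of solutions to parabolic anisotropic equations, Part II. The anisotropic Trudinger's equation}, arXiv preprint, July 2025.

\bibitem{Dav} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

\bibitem{DK} B. Dyda, M. Kassmann, \emph{On weighted Poincar\'e inequalities}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 721--726.

\bibitem{GV} U. Gianazza, V. Vespri, \emph{A Harnack inequality for solutions of doubly nonlinear parabolic equations}, J. Appl. Funct. Anal. 1 (2006), 271--284.

\bibitem{KK} J. Kinnunen, T. Kuusi, \emph{Local behaviour of solutions to doubly nonlinear parabolic equations}, Math. Ann. 337 (2007), 705--728.

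\bibitem{KN} B. Kotschwar, L. Ni, \emph{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 1--36.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Mo1} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Mo2} J. Moser, \emph{On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math. 24 (1971), 727--740.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{NS} J. R. Norris, D. W. Stroock, \emph{Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients}, Proc. London Math. Soc. 62 (1991), 373--402.

\bibitem{Tru} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

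\end{thebibliography}

\end{document}
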